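\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbf E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{Short proofs of the rank statistics\\ for Ulmer's elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Pomerance and Shparlinski on the
average and the typical rank of $y^2+xy=x^3-t^d$ over $\F_q(t)$. Both lower
bounds come from one inequality for greatest common divisors. A pigeonhole
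count of ideals replaces the effective Chebotarev theorem, and no result on
the normal order of Carmichael's function is needed.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $q$ be a power of a prime $p$. For $d\ge1$, write $R_q(d)$ for the rank
over $\F_q(t)$ of the elliptic curve
$$
\E_d:\quad y^2+xy=x^3-t^d .
$$
Let $\cU_p$ consist of the positive divisors of the numbers $p^n+1$, $n\ge1$,
and let $\ell_b(e)$ be the multiplicative order of $b$ modulo $e$. Ulmer's rank
formula~\cite[Theorem~9.2]{Ulm} gives
\begin{equation}\label{eq:ulmer}
R_q(d)~\le~\sum_{e\mid d}\frac{\varphi(e)}{\ell_q(e)}~\le~R_q(d)+4
\qquad(d\in\cU_p).
\end{equation}
Pomerance and Shparlinski~\cite{PS} deduced that $R_q(d)$ is large both on
average and for almost all $d$. Their lower bound for the average was carried
over to other families by Pomerance and Ulmer~\cite{PU} and by
Griffon~\cite{Gri}. Both papers invoke the original construction, and we know
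of no earlier simplification of~\cite{PS}.

\subsection{Our results}

We reprove both theorems of~\cite{PS}, with the same uniformity in $q$. The
admissible exponent $\alpha>1/2$ and the size of the exceptional set come out
explicitly.

\begin{theorem}\label{thm:avg}
Fix $\alpha<0.51$. Once $x$ exceeds a bound depending only on $p$ and $\alpha$,
\begin{equation}\label{eq:lower}
\frac1x\sum_{d\le x}R_q(d)~\ge~x^\alpha .
\end{equation}
Once $x$ exceeds a bound depending only on $q$,
\begin{equation}\label{eq:upper}
\Bigg(\sum_{\substack{d\le x\\ d\in\cU_p}}1\Bigg)^{-1}
\sum_{\substack{d\le x\\ d\in\cU_p}}R_q(d)
~\le~x^{1-\log\log\log x/(2\log\log x)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:typ}
For every $\varepsilon>0$, the inequality
$$
R_q(d)~\ge~(\log d)^{(1/3-\varepsilon)\log\log\log d}
$$
fails for only $O_{p,\varepsilon}(x/\log\log\log x)$ integers $d\le x$, as
$x\to\infty$.
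\end{theorem}

Like~\cite{PS}, we use~\eqref{eq:ulmer} and the three textbook estimates listed
in Section~\ref{sec:not}. That paper also uses the effective Chebotarev theorem
of Lagarias and Odlyzko, Stark's bound for exceptional zeros, discriminant
estimates, Wirsing's theorem, a sieve for pairs of primes, an adaptation of a
theorem in~\cite{Pom81}, and several estimates from the study of Carmichael's
function in~\cite{EPS}. We assume none of these. There are three main changes.

First, Proposition~\ref{prop:rank} bounds $\log(R_q(d)+4)$ from below by an
additive function of $d$, less a constant. In Theorem~\ref{thm:typ} the values
of this function at primes are small compared with its mean. A lower bound for
the mean is therefore the only estimate required.

Second, that lower bound tolerates very large errors. For fields of degree $n$
it suffices to know the Dedekind zeta function on $(1,2]$ within a factor
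$n^{O(n)}$. Counting algebraic integers in a box achieves this
(Lemma~\ref{lem:zeta}).

Third, one pointwise inequality, \eqref{eq:weight}, supplies the smooth shifted
primes for Theorem~\ref{thm:avg}. Our proof of that theorem uses no number
fields.

Several ideas are borrowed. The set of primes $\cR_p$, the passage from $d$ to
a divisor in $\cU_p$, and the general plan come from~\cite{PS}. Multiplying
primes $r$ with $r-1$ smooth is Erd\H os's construction~\cite{Erd}.
Lemma~\ref{lem:smooth} is a version of the Chebyshev-type argument of
Goldfeld~\cite{Gol}, which Pomerance~\cite{Pom80} applied to smooth shifted
primes. Our proof of~\eqref{eq:upper} carries out, for base $q$, Pomerance's use
of Rankin's method in~\cite{Pom81}. Applying the Tur\'an--Kubilius inequality to
the small prime factors of $\varphi(d)$ is due to Erd\H os, Pomerance and
Schmutz~\cite{EPS}, and the Kummer fields that detect odd orders go back to
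Hasse~\cite{Has}. The upper bound in Lemma~\ref{lem:zeta} starts from the
classical proof that the class number is finite. For much more precise uniform
Mertens theorems in number fields, proved by heavier methods, see Garcia and
Lee~\cite{GL}.

\section{Preparations}

\subsection{Notation and standard estimates}\label{sec:not}

The letters $l,p,r,s$ stand for primes, and $P(n)$ for the greatest prime factor
of $n$. We abbreviate $\log\log x$ and $\log\log\log x$ to $\log_2x$ and
$\log_3x$. The number of primes $r\le x$ with $r\equiv b\pmod k$ is
$\pi(x;k,b)$. Implied constants, $o(1)$ terms and the meaning of ``large'' may
depend on $p$. They depend on $q$ only in the proof of~\eqref{eq:upper}.

We freely use Mertens' estimates, the prime number theorem for a fixed
progression, and basic algebraic number theory. We also need the following.

\medskip\noindent
\emph{Bombieri--Vinogradov}~\cite[Chapter~II.8]{Ten}. For fixed $\vartheta<1/2$,
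\begin{equation}\label{eq:BV}
\sum_{k\le z^\vartheta}\max_{\gcd(b,k)=1}
\left|\pi(z;k,b)-\frac{\li(z)}{\varphi(k)}\right|
~\ll_\vartheta~\frac{z}{(\log z)^2}.
\end{equation}
\emph{Brun--Titchmarsh}~\cite[Theorem~2]{MV}. For $X>k$ and $\gcd(b,k)=1$,
\begin{equation}\label{eq:BT}
\pi(2X;k,b)-\pi(X;k,b)~\le~\frac{2X}{\varphi(k)\log(X/k)}.
\end{equation}
\emph{Tur\'an--Kubilius}~\cite[Chapter~III.3]{Ten}. For any real numbers $h(r)$,
with an absolute implied constant,
\begin{equation}\label{eq:TK}
\sum_{d\le x}\Bigg(\sum_{r\mid d}h(r)-\sum_{r\le x}\frac{h(r)}r\Bigg)^2
~\ll~x\sum_{r\le x}\frac{h(r)^2}r .
\end{equation}

\subsection{Primes in $\cU_p$}

Put $a=-p$ if $p$ is odd and $a=-4$ if $p=2$, and define
$$
\cR_p~=~\{r\nmid 2p~:~\ell_a(r)\text{ is odd}\}.
$$

\begin{lemma}\label{lem:class}
Every product of distinct primes from $\cR_p$ lies in $\cU_p$. Moreover, $\cR_p$
contains all primes in some reduced class $u$ modulo $4p$.
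\end{lemma}

\begin{proof}
If $e$ is such a product, then $n=\ell_a(e)$ is odd, so $e$ divides
$1-a^n=|a|^n+1$. As $|a|$ is a power of $p$, we get $e\in\cU_p$.

For odd $p$, choose $u\equiv3\pmod4$ with $(-u/p)=-1$. If $r\equiv u\pmod{4p}$,
quadratic reciprocity gives $(a/r)=-(p/r)=-(-r/p)=1$. Hence $\ell_a(r)$ divides
the odd number $(r-1)/2$. For $p=2$, choose $u=5$. If $r\equiv5\pmod8$, then
$(r-1)/4$ is odd and $a^{(r-1)/4}=-2^{(r-1)/2}\equiv1\pmod r$.
\end{proof}

\begin{rem}
The condition in~\cite[Section~3]{PS} reads $(u/p)=-1$. It needs the change of
sign made above when $p\equiv3\pmod4$; for instance, $11\notin\cU_3$.
\end{rem}

The class $u$ is enough for Theorem~\ref{thm:avg}. The constant $1/3$ in
Theorem~\ref{thm:typ} comes from the next estimate, which is proved in
Section~\ref{sec:third}.

\begin{proposition}\label{prop:third}
For $\varepsilon>0$, $x\ge3$ and every prime $l\nmid2p$,
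$$
\sum_{\substack{r\le x,\ r\in\cR_p\\ l\mid r-1}}\frac1r
~\ge~\Big(\frac13-\varepsilon\Big)\frac{\log_2x}{l-1}-O_\varepsilon(\log l).
$$
\end{proposition}

\subsection{Counting ideals}

\begin{lemma}\label{lem:zeta}
Let $F$ be a number field with a $\Q$-basis $\omega_1,\dots,\omega_n$ of
algebraic integers. Let $B\ge2$ be an integer with
$\sum_j|\tau(\omega_j)|<B$ for every embedding $\tau:F\to\mathbb C$. Then, with
an absolute implied constant,
$$
\log\zeta_F(\sigma)~=~\log\frac1{\sigma-1}+O(n\log B)\qquad(1<\sigma\le2).
$$
\end{lemma}

\begin{proof}
Let $A(X)$ count the nonzero integral ideals of norm at most $X$. Since
$\zeta_F(\sigma)=\sigma\int_1^\infty A(X)X^{-\sigma-1}\,dX$, it is enough to
prove
$$
(3B)^{-n}X~\le~A(X)~\le~(6B^2)^nX\qquad(X\ge1).
$$

For the lower bound let $T=\lfloor X^{1/n}/(3B)\rfloor$. We show that
$A(X)\ge(T+1)^n$, which is clear if $T=0$. If $T\ge1$, consider the $(T+1)^n$
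numbers $\gamma=2BT+\sum_jc_j\omega_j$ with integers $0\le c_j\le T$. Any two of
them satisfy
$$
|\tau(\gamma-\gamma')|~<~BT~<~|\tau(\gamma)|~<~3BT
$$
for every $\tau$, so $|\Nm(\gamma-\gamma')|<|\Nm\gamma|\le X$. If
$(\gamma)=(\gamma')$, then $\gamma$ divides $\gamma-\gamma'$, which forces
$\gamma=\gamma'$. Thus these numbers generate distinct ideals of norm at
most~$X$.

For the upper bound let $\Nm\fa\le X$. There are more than $\Nm\fa$ sums
$\sum_jc_j\omega_j$ with integers $0\le c_j\le(\Nm\fa)^{1/n}$, so two of them
are congruent modulo $\fa$. Their difference $\gamma\ne0$ has
$|\Nm\gamma|\le B^n\Nm\fa$, whence $(\gamma)=\fa\fb$ with $\fb$ integral and
$\Nm\fb\le B^n$. The pair $(\gamma,\fb)$ determines $\fa$. There are at most
$(2X^{1/n}+1)^n\le3^nX$ choices of $\gamma$. The number of choices of $\fb$ is
at most $B^{2n}\zeta_F(2)\le B^{2n}\zeta(2)^n\le(2B^2)^n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:third}}\label{sec:third}

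Fix $k\ge1$. For odd $p$, let $m=2^k$ and $\theta^m=-p$. For $p=2$, let
$m=2^{k+1}$ and $\theta^{m/4}=1+i$. In both cases $\theta^m=a$. With
$\xi_n=\exp(2\pi i/n)$, put
$$
K=\Q(\xi_{ml},\theta),\qquad L=\Q(\xi_{2ml},\theta)=K(\xi_{2m}).
$$
These fields are Galois over $\Q$ and unramified outside $2pl$. We claim that
\begin{equation}\label{eq:deg}
[L:\Q]~=~2[K:\Q]~=~4^k(l-1).
\end{equation}
The field $C=\Q(\xi_{2ml})$ has degree $m(l-1)$. An odd $p$ is unramified in
$C$, so $-p$ is not a square there. Nor is $1+i=(2^{1/4}\xi_{16})^2$ a square in
$C$, because the non-normal field $\Q(2^{1/4})$ lies in no cyclotomic field. By
Kummer theory the equation defining $\theta$ is irreducible over $C$, which
gives $[L:\Q]$. It is then irreducible over $\Q(\xi_{ml})$ as well. This
subfield has index $2$ in $C$, and~\eqref{eq:deg} follows.

Let $F$ be $K$ or $L$, of degree $n$. It is spanned by roots of unity times the
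powers $\theta^j$, $0\le j<m$, so Lemma~\ref{lem:zeta} applies with $B=|a|n$.
Take $\sigma=1+1/\log x$ and expand $n^{-1}\log\zeta_F(\sigma)$ by the Euler
product. At most $n$ prime ideals lie over each rational prime. Hence those over
$2,p,l$, those of residue degree at least $2$, and all higher powers contribute
$O(1)$. This leaves
$$
\sum_{\substack{r\nmid 2pl\\ r\text{ splits completely in }F}}r^{-\sigma}
~=~\frac{\log_2x}{n}+O_k(\log l).
$$
Let $\cP_k$ be the set of $r\nmid2pl$ that split completely in $K$ but not in
$L$. Subtracting and using~\eqref{eq:deg}, we obtain
\begin{equation}\label{eq:Pk}
\sum_{r\in\cP_k}r^{-\sigma}~=~\frac{\log_2x}{4^k(l-1)}+O_k(\log l).
\end{equation}

If $r\in\cP_k$, then $ml\mid r-1$, the quotient $(r-1)/m$ is odd, and $a$ is an
$m$th power modulo $r$. So $\ell_a(r)\mid(r-1)/m$ and $r\in\cR_p$. The sets
$\cP_k$ are disjoint, since $m$ is the exact power of $2$ dividing $r-1$. Now
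sum~\eqref{eq:Pk} over $k\le k_0$, where $k_0=k_0(\varepsilon)$ satisfies
$\sum_{k\le k_0}4^{-k}\ge1/3-\varepsilon$. The proposition follows, because
$r^{-\sigma}\le1/r$ and, by Mertens' estimate,
$$
\sum_{r>x}r^{-\sigma}~\le~\sum_{j\ge1}\exp(-j)\sum_{x^j<r\le x^{j+1}}\frac1r
~\ll~1 .
$$

\subsection{Ranks of the curves $\E_d$}

\begin{proposition}\label{prop:rank}
For all positive integers $d$ and $M$,
$$
R_q(d)+4~\ge~\frac1M\prod_{\substack{r\mid d\\ r\in\cR_p}}\gcd(r-1,M).
$$
\end{proposition}

\begin{proof}
Let $e$ be the product of the primes of $\cR_p$ that divide $d$. The
substitution $t\mapsto t^{d/e}$ embeds $\E_e(\F_q(t))$ in $\E_d(\F_q(t))$. Since
$e\in\cU_p$ by Lemma~\ref{lem:class}, we get from~\eqref{eq:ulmer} that
$R_q(d)+4\ge R_q(e)+4\ge\varphi(e)/\ell_q(e)$. The integer
$$
M\prod_{r\mid e}\frac{r-1}{\gcd(r-1,M)}
~=~\frac{M\varphi(e)}{\prod_{r\mid e}\gcd(r-1,M)}
$$
is divisible by $r-1$ for every $r\mid e$, so it is at least $\ell_q(e)$.
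\end{proof}

\section{Proof of Theorem~\ref{thm:avg}}

\subsection{The upper bound}

Write $S_\beta(n)=\sum_{k\mid n}k^{\beta-1}$. Comparison with the Euler product
gives
\begin{equation}\label{eq:euler}
\log S_\beta(n)~\le~\sum_{s\mid n}s^{\beta-1}+O(1)\qquad(0<\beta\le1/4).
\end{equation}
Let $x$ be large, put $Y=\log x$, and define $\eta$ by $Y^{2\eta}=2\log Y$.
Apply~\eqref{eq:ulmer}, insert the factor $(x/e)^{1-\eta}\ge1$, and group the
terms by $n=\ell_q(e)$. This gives
\begin{equation}\label{eq:rankin}
\sum_{\substack{d\le x\\ d\in\cU_p}}R_q(d)
~\le~\sum_{\substack{e\le x\\ p\nmid e}}\frac{x}{\ell_q(e)}
~\le~x^{2-\eta}\sum_{n\le x}\frac{S_\eta(q^n-1)}n .
\end{equation}

An integer $n\le x$ has at most $Y/\log Y$ prime factors above $Y$. Hence
\begin{align*}
\sum_{s\mid n}s^{2\eta-1}
&\le(2\log Y)^{3/4}\sum_{s\le Y^{3/4}}\frac1s
 +2\log Y\sum_{Y^{3/4}<s\le Y}\frac1s+2\\
&=\big(2\log(4/3)+o(1)\big)\log Y .
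\end{align*}
As $2\log(4/3)<2/3$, we see from~\eqref{eq:euler} that
$S_{2\eta}(n)\le Y^{2/3}$ for all $n\le x$.

The primes $r$ with $\ell_q(r)=k$ divide $q^k-1$, so there are at most $qk$ of
them. They are $1$ modulo $k$, so the $j$th of them exceeds $jk$. Therefore
$$
\sum_{r\mid q^n-1}r^{\eta-1}
~\le~\sum_{k\mid n}\sum_{j\le qk}(jk)^{\eta-1}
~\le~\frac{q^\eta}{\eta}S_{2\eta}(n)~\ll_q~Y^{2/3}\log Y .
$$
By~\eqref{eq:euler} again, the right side of~\eqref{eq:rankin} is at most
$x^{2-\eta}\exp(O_q(Y^{2/3}\log Y))$. Lemma~\ref{lem:class} shows that $\cU_p$
contains $\gg x/Y$ primes up to $x$. The average in~\eqref{eq:upper} is thus at
most
$$
x^{1-\log_3x/(2\log_2x)}
\exp\Big(-\frac{Y\log2}{2\log Y}+O_q(Y^{2/3}\log Y)\Big),
$$
and the last factor is below $1$ for large $x$. \qed

\subsection{The lower bound}

\begin{lemma}\label{lem:smooth}
For large $z$, there are $\gg z/\log z$ primes $r\in\cR_p\cap(z/2,z]$ with
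$P(r-1)\le z^{0.49}$.
\end{lemma}

\begin{proof}
Let $\cP\subset\cR_p$ be the set of primes in $(z/2,z]$ that are $u$ modulo
$4p$, and let $\cQ$ be the subset on which $P(r-1)\le z^{0.49}$. Put
$H=\#\cP\sim z/(2\varphi(4p)\log z)$. For $r\in\cP$ define
$$
w(r)=\sum_{\substack{s\mid r-1\\ s\le z^{0.49}}}\frac{\log s}{\log z},
\qquad
\nu(r)=\#\{s\mid r-1~:~z^{0.49}<s\le z^{0.52}\}.
$$
Then
\begin{equation}\label{eq:weight}
w(r)~\le~0.48+0.03\,\nu(r)+\mathbf 1_{\cQ}(r).
\end{equation}
Indeed, if $P(r-1)>z^{0.52}$, then $w(r)\le0.48$. If
$z^{0.49}<P(r-1)\le z^{0.52}$, then $w(r)\le0.51$ and $\nu(r)\ge1$. Otherwise
$r\in\cQ$, and $w(r)\le1$.

We sum~\eqref{eq:weight} over $\cP$. The primes $s\mid2p$ contribute $o(H)$ to
the left side. For the other $s$, apply~\eqref{eq:BV} at $z$ and $z/2$ to the
moduli $4ps$. We find
$$
\sum_{r\in\cP}w(r)
~=~\frac H{\log z}\sum_{s\le z^{0.49}}\frac{\log s}{s-1}+o(H)
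~=~(0.49+o(1))H .
$$
By~\eqref{eq:BT} with $X=z/2$ and $k=4ps$,
$$
\sum_{r\in\cP}\nu(r)
~\le~\Big(\frac2{0.48}+o(1)\Big)H\sum_{z^{0.49}<s\le z^{0.52}}\frac1{s-1}
~\le~0.26H,
$$
since the last sum tends to $\log(52/49)<3/49$. Consequently
$\#\cQ\ge(0.49-0.48-0.0078+o(1))H\ge H/500$.
\end{proof}

For large $x$, set
$$
y=\frac{\log x}{(\log_2x)^2},\quad z=y^{1/0.49},\quad
m=\Big\lfloor\frac{\log x}{\log z}\Big\rfloor,\quad
M=\prod_{s\le y}s^{\lfloor\log z/\log s\rfloor}.
$$
Then $m=z^{0.49+o(1)}$, $x^{1+o(1)}=z^m\le x$ and $M\le z^y=x^{o(1)}$. Every
prime $r$ in the set $\cQ$ above satisfies $r-1\mid M$. If $d$ is a product of
$m$ distinct primes from $\cQ$, then $d\le x$, and Proposition~\ref{prop:rank}
gives
$$
R_q(d)+4~\ge~(z/3)^m/M~=~x^{1+o(1)} .
$$
The number of these products is
$$
\binom{\#\cQ}{m}~\ge~\Big(\frac{\#\cQ}m\Big)^m
~=~z^{(0.51+o(1))m}~=~x^{0.51+o(1)} .
$$
So $\sum_{d\le x}R_q(d)\ge x^{1.51+o(1)}$, uniformly over the powers $q$ of $p$.
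This is~\eqref{eq:lower}.~\qed

\section{Proof of Theorem~\ref{thm:typ}}

We may suppose that $\varepsilon<1/3$ and that $x$ is large in terms of $p$ and
$\varepsilon$. Put $y=\log_2x$, and let $M$ be the product of the primes
$l\le y/(\log y)^2$ not dividing $2p$. A trivial bound and Mertens' estimate give
$$
\log M~\le~\sum_{l\mid M}(\log l)^2~\le~y,
\qquad \sum_{l\mid M}\frac{\log l}{l-1}~\sim~\log y .
$$
Set $h(r)=\log\gcd(r-1,M)$ for $r\in\cR_p$, and $h(r)=0$ for other primes.
Proposition~\ref{prop:third}, with $\varepsilon/4$ in place of $\varepsilon$,
yields
$$
E~:=~\sum_{r\le x}\frac{h(r)}r
~=~\sum_{l\mid M}\log l\sum_{\substack{r\le x,\ r\in\cR_p\\ l\mid r-1}}\frac1r
~\ge~\Big(\frac13-\frac\varepsilon2\Big)y\log y .
$$

Since $0\le h(r)\le y$, the right side of~\eqref{eq:TK} is at most $xyE$. The
number of $d\le x$ with $\sum_{r\mid d}h(r)<(1-\varepsilon)E$ is therefore
$$
\ll~\frac{xyE}{(\varepsilon E)^2}~\ll_\varepsilon~\frac{x}{\log y}
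~=~\frac x{\log_3x}.
$$
For every other $d\le x$, Proposition~\ref{prop:rank} gives
$$
\log(R_q(d)+4)~\ge~(1-\varepsilon)E-\log M
~\ge~\Big(\frac13-\frac{5\varepsilon}6\Big)y\log y-y .
$$
If also $d\ge16$, it follows that
$$
R_q(d)~\ge~\exp\big((1/3-\varepsilon)y\log y\big)
~\ge~(\log d)^{(1/3-\varepsilon)\log_3d},
$$
as required. \qed

\end{document}
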